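# Wigner negativity of the resonant down-conversion cascade in the classical limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the light emitted by an optical parametric oscillator (OPO) containing two cascaded $\chi^{(2)}$ down-converters, above its second threshold. We treat the five-mode master equation without linearization or adiabatic elimination. As the single-photon coupling $g$ tends to zero, the cavity holds of order $g^{-2}$ photons, but the output does not become semiclassical. The negative volume of its multimode Wigner function grows faster than every power of $1/g$. Its trace distance from the set of all Wigner-positive states tends to one, and photon counting makes the distinction. The cause is a conserved photon-number charge whose cubic moment does not vanish. The result holds for a constant drive and unequal loss rates, and it requires nearly lossless collection.

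## I. INTRODUCTION

Light with a non-negative Wigner function has a classical description for all Gaussian operations and measurements [1]. Sources of Wigner-negative light usually rely on heralding or on a nonlinearity that is appreciable at the level of a few photons. A bright, weakly nonlinear OPO has neither, and it is routinely modeled by the truncated Wigner approximation.

Weedbrook *et al.* [2] introduced the quantum model of a resonant cascade, in which the idler of one OPO pumps a second down-conversion in the same cavity. They found two thresholds and analyzed linear stability for equal signal losses and a strongly damped pump. They also proposed that the output lies beyond any semiclassical model, but left the analysis of non-Gaussian fluctuations for later. Non-Gaussianity alone would not establish this proposal, since a phase-diffused classical beam is already non-Gaussian.

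Several related results are known. Third-order moments of the single-stage OPO distinguish quantum theory from the truncated Wigner equations [3]. Wigner functions have been computed for three-photon oscillators and pulsed cascades [4]. Photon triplets and their non-Gaussian correlations have been observed [5]. Negativity in a temporal mode of a continuous output has been found for strongly coupled emitters [6]. The closest result is that of Strandberg, Johansson and Quijandría [7], who found it numerically for a Kerr parametric oscillator at finite nonlinearity. At weaker nonlinearity, negativity has been studied in pulsed and transient dynamics [8]. To our knowledge, no earlier work shows that the negativity of a continuous output diverges as the nonlinearity vanishes.

Here we prove that it does for the resonant cascade, which establishes the proposal of Ref. [2] in a strong form. We build on two older ideas. The first is that conservation laws suppress number fluctuations in long counting windows, as in twin beams [9]. The second is that a Gaussian state of $N$ photons cannot have number variance much below $N^{2/3}$ [10]. We show that a four-beam charge of the cascade passes the analogous scale, and that this excludes every Wigner-positive state.

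Section II defines the model and states the result. Section III treats the classical equations. Section IV proves that the second stage emits a large flux, and Sec. V bounds the fluctuations of the output charge. Section VI derives the negativity, and Sec. VII concludes.

## II. ANALYTICAL TREATMENT

### A. Model and master equation

The master equation of Ref. [2] is

$$
\begin{aligned}
\dot\rho=\mathcal L\rho={}&\big[E_0a_0^\dagger+\chi_1a_0a_1^\dagger a_2^\dagger+\chi_2a_2a_3^\dagger a_4^\dagger-\mathrm{h.c.},\,\rho\big]\\
&+\sum_{j=0}^4\gamma_j\big(2a_j\rho a_j^\dagger-n_j\rho-\rho n_j\big),
\end{aligned}\tag{2.1}
$$

with $n_j=a_j^\dagger a_j$. We fix a unit of time and put

$$\chi_1=g\kappa_1,\qquad \chi_2=g\kappa_2,\qquad E_0=E/g .$$

The classical limit is $g\to0$ at fixed positive $\gamma_j$, $\kappa_1$, $\kappa_2$ and $E$. Throughout, $C$ and $c$ are positive constants independent of $g$.

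Both nonlinear terms conserve $\mathcal N=4n_0+2n_1+2n_2+n_3+n_4$. In $d\langle\mathcal N^k\rangle/dt$, the drive contributes at most $CE_0\langle(\mathcal N+1)^{k-1/2}\rangle$. Damping contributes at most $-c\langle\mathcal N^k\rangle+C\langle(\mathcal N+1)^{k-1}\rangle$. Young's inequality then gives

$$\frac{d}{dt}\langle\mathcal N^k\rangle\le-c\langle\mathcal N^k\rangle+C_kg^{-2k}.$$

This is the standard type of non-explosion estimate [11]. We call initial states *admissible* if

$$\langle(g^2\mathcal N)^k\rangle\le C_k\quad\text{for all }k, \tag{2.2}$$

with a fixed sequence $C_k$. Such bounds then hold uniformly in time. The vacuum, coherent states with amplitudes $O(1/g)$, and all stationary states with finite moments are admissible.

### B. Husimi representation

We use the Husimi function because it is a true probability density and obeys an exact second-order equation. In the scaled amplitudes $\beta_j=g\alpha_j$, the classical drift $\mathbf X$ is

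$$
\begin{aligned}
\dot\beta_0&=-\gamma_0\beta_0+E-\kappa_1\beta_1\beta_2,\\
\dot\beta_1&=-\gamma_1\beta_1+\kappa_1\beta_0\beta_2^*,\\
\dot\beta_2&=-\gamma_2\beta_2+\kappa_1\beta_0\beta_1^*-\kappa_2\beta_3\beta_4,\\
\dot\beta_3&=-\gamma_3\beta_3+\kappa_2\beta_2\beta_4^*,\\
\dot\beta_4&=-\gamma_4\beta_4+\kappa_2\beta_2\beta_3^* .
\end{aligned}\tag{2.3}
$$

Let $\mu$ be the Husimi measure of $\rho$ in these variables. The usual operator correspondences give $\frac{d}{dt}\int F\,d\mu=\int\mathcal GF\,d\mu$, where $\partial_j=\partial/\partial\beta_j$ and

$$\mathcal G=\mathbf X\cdot\nabla+g^2\Big[\sum_j2\gamma_j\partial_j\partial_j^*-\big(\kappa_1\beta_0\partial_1\partial_2+\kappa_2\beta_2\partial_3\partial_4+\mathrm{c.c.}\big)\Big].\tag{2.4}$$

The diffusion matrix need not be positive, and we never assume that it is.

### C. Output modes and main result

Each mode has a vacuum input $B_j$ and an output $dB_j^{\rm out}=dB_j+\sqrt{2\gamma_j}\,a_j\,dt$ [12]. We discard the pump output and observe beams $j=1,\dots,4$.

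The observation window starts at any time $t_0\ge0$. It consists of $M=\lceil g^{-3/2}\rceil$ bins of width $g$, so its length is $T=Mg\simeq g^{-1/2}$. From each bin $m$ we keep one mode per beam,

$$b_{jm}=g^{-1/2}\int_{\text{bin }m}dB_j^{\rm out},\qquad n_{jm}=b_{jm}^\dagger b_{jm}.$$

We allow a common collection efficiency $\eta\in[1-g,1]$. Let $\rho_{\rm out}$ be the resulting state of these $4M$ modes, and let $W$ be its Wigner function. Its negative volume is measured by $\int|W|-1$ [13].

Define

$$\epsilon=\frac{\kappa_1E}{\gamma_0\sqrt{\gamma_1\gamma_2}},\qquad \gamma_-=\min(\gamma_1,\gamma_2),\qquad\gamma_+=\max(\gamma_1,\gamma_2).$$

**Theorem.** *Suppose that*

$$\epsilon>1+\frac{\kappa_1^2\gamma_3\gamma_4}{\kappa_2^2\gamma_0\gamma_1},\qquad \epsilon^2<\frac{2(\gamma_0-\gamma_-)}{\gamma_+}.\tag{2.5}$$

*Then the following hold as $g\to0$, uniformly in the admissible initial state, in $t_0$ and in $\eta$.*

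*(i) For every $p>0$, $\int|W|\ge g^{-p}$ once $g$ is small enough.*

*(ii) The trace distance $\frac12\|\rho_{\rm out}-\sigma\|_1$ tends to $1$, uniformly over all states $\sigma$ with non-negative Wigner function. A measurement of the numbers $n_{jm}$ attains this limit.*

The first inequality in (2.5) is exactly the second threshold. The second is an explicit version of the strongly damped pump assumed in Ref. [2]. For the parameters of Fig. 2 of that paper, the range is $1.21<\epsilon^2<18$. We do not assume that the oscillating classical solution is stable. Section IV D removes the condition on $\gamma_0$ for a suitably seeded cavity.

To prove uniformity, it suffices to treat an arbitrary sequence $g\to0$ with arbitrary choices of the initial state, $t_0$ and $\eta$.

## III. CLASSICAL STEADY STATES

We need the classical dynamics only when the second stage is dark. In this section, dots denote the drift (2.3) with $\beta_3=\beta_4=0$.

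### A. The two dark solutions

For $\epsilon>1$ the equilibria are a point $\mathcal O$ and a circle $\mathcal C$:

$$
\begin{aligned}
\mathcal O:&\quad\beta_0=E/\gamma_0,\quad\beta_1=\beta_2=0,\\
\mathcal C:&\quad\beta_0=\frac{E}{\epsilon\gamma_0},\quad|\beta_2|^2=\frac{\gamma_0\gamma_1}{\kappa_1^2}(\epsilon-1),\quad\beta_1=\frac{\kappa_1\beta_0\beta_2^*}{\gamma_1}.
\end{aligned}
$$

At $\mathcal O$ the pair $(j,k)=(1,2)$ sees the gain $G=\kappa_1E/\gamma_0$. On $\mathcal C$ the pair $(j,k)=(3,4)$ sees the gain $G=\kappa_2|\beta_2|$. By the first inequality in (2.5), $G^2>\gamma_j\gamma_k$ in both cases. The matrix

$$\mathbf A_{\rm pair}=\begin{pmatrix}-\gamma_j&G\\G&-\gamma_k\end{pmatrix}\tag{3.1}$$

therefore has one positive and one negative eigenvalue.

### B. A Lyapunov function

Put $S=2|\beta_0|^2+|\beta_1|^2+|\beta_2|^2$. The cubic terms cancel in $\dot S$, and completing the square in $\beta_0$ gives

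$$\dot S\le-2\gamma_-(S-S_*),\qquad S_*=\frac{E^2}{2\gamma_-(\gamma_0-\gamma_-)}.$$

The second inequality in (2.5) says that $S_*<\gamma_0^2/\kappa_1^2$.

Next, let $D=E-\kappa_1\beta_1\beta_2$, so that $\dot\beta_0=D-\gamma_0\beta_0$, and define the quartic polynomial

$$V=\gamma_1|\beta_1|^2+\gamma_2|\beta_2|^2+\big(|D|^2+|\dot\beta_0|^2\big)/\gamma_0 .$$

The first two terms have derivative $-2|\dot\beta_1|^2-2|\dot\beta_2|^2-2\,\mathrm{Re}(\beta_0^*\dot D)$. Since $|\dot D|^2\le\kappa_1^2S(|\dot\beta_1|^2+|\dot\beta_2|^2)$, we obtain

$$\dot V=-2\sum_{j=0}^2|\dot\beta_j|^2+\frac4{\gamma_0}\mathrm{Re}(\dot\beta_0^*\dot D)\le-2\Big(1-\frac{\kappa_1\sqrt S}{\gamma_0}\Big)\sum_{j=0}^2|\dot\beta_j|^2 .$$

Choose $S_*<S_1<S_2<\gamma_0^2/\kappa_1^2$ and set $U=V+L(S-S_1)_+^4$. The added term never increases. For $S\ge S_2$ its derivative is at most $-cLS^4$, while $\dot V\le CS^{5/2}$. Hence, for large $L$,

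$$\dot U\le-c\min\Big(1,\sum_{j=0}^2|\dot\beta_j|^2\Big)\quad\text{everywhere.}\tag{3.2}$$

## IV. PHOTON FLUX ABOVE THE SECOND THRESHOLD

We now show that the quantum system cannot leave the second stage dark. Let $I=[t_1,t_2]$ lie in the observation window, with $|I|\ge cT$. Let $\Lambda$ count all photons emitted into beams 3 and 4 during $I$. We prove that

$$\langle e^{-s\Lambda}\rangle\to0,\qquad s=g^{49/20}.\tag{4.1}$$

### A. Weighted evolution

Weight each counting record by $e^{-s}$ per photon in beams 3 and 4. The weighted cavity state obeys [12]

$$\dot\rho_s=\mathcal L\rho_s-(1-e^{-s})\sum_{j=3,4}2\gamma_ja_j\rho_sa_j^\dagger,\qquad\rho_s(t_1)=\rho(t_1).\tag{4.2}$$

It satisfies $0\le\rho_s(t)\le\rho(t)$, and its trace decreases to $\langle e^{-s\Lambda}\rangle$ at $t_2$.

Suppose that (4.1) fails, so that $\langle e^{-s\Lambda}\rangle\ge p_0>0$ along a subsequence. Define

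$$\bar\rho=\frac{\int_I\rho_s\,dt}{\int_I\mathrm{Tr}\rho_s\,dt}\le\frac1{p_0|I|}\int_I\rho\,dt .$$

This state satisfies moment bounds of the form (2.2). From now on, $\mu$ denotes its Husimi measure.

Integrating (4.2) expresses $\mathcal L\bar\rho$ as two endpoint terms and a counting term. Up to sign, each is a positive operator. Their scaled Husimi moments are $O(1/T)$ and $O(sg^{-2})$, respectively. Thus, for test functions with polynomially bounded derivatives,

$$\Big|\int\mathcal GF\,d\mu\Big|\le C_k\,g^{9/20}\sup_\beta\frac{|F(\beta)|}{(1+|\beta|^2)^k}.\tag{4.3}$$

The trace of $\rho_s$ can fall by at most one, so $\mathrm{Tr}[\bar\rho(n_3+n_4)]\le C/(sT)$. It follows that

$$\int(|\beta_3|^2+|\beta_4|^2)\,d\mu\le Cg^{1/20}.\tag{4.4}$$

We show that (4.3) and (4.4) are incompatible.

### B. Localization

Apply (4.3) to $F=U$. The term $\kappa_2\beta_3\beta_4$, omitted in Sec. III, contributes $O(g^{1/40})$ by (4.4) and the Cauchy–Schwarz inequality. Diffusion contributes $O(g^2)$. Equations (3.2) and (4.4) then give, for every $\delta>0$,

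$$\mu\{\mathrm{dist}(\beta,\mathcal O\cup\mathcal C)>\delta\}\le C_\delta\,g^{1/40}.\tag{4.5}$$

Along a further subsequence, one of the two components, say $\Sigma$, carries a positive limiting mass. We introduce transverse coordinates near it:

$$
\begin{aligned}
\Sigma=\mathcal O:&\quad\zeta=(\beta_1,\beta_2^*,\beta_3,\beta_4),&&\mathbf A=\mathbf A_{\rm pair}\oplus\mathrm{diag}(-\gamma_3,-\gamma_4),\\
\Sigma=\mathcal C:&\quad\zeta=(\beta_3,e^{i\varphi}\beta_4^*),\ \ \varphi=\arg\beta_2,&&\mathbf A=\mathbf A_{\rm pair}.
\end{aligned}
$$

In both cases $\mathbf A$ is real, symmetric and invertible. The drift vanishes on $\Sigma$, so that $\dot\varphi=O(\mathrm{dist}(\beta,\Sigma))$ in the second case. Equation (2.3) therefore gives

$$\mathbf X\cdot\nabla\zeta=\mathbf A\zeta+O\big(\mathrm{dist}(\beta,\Sigma)\,|\zeta|\big).\tag{4.6}$$

We next confine $\zeta$ to the scale of the vacuum noise. The method is a logarithmic escape function, an idea taken from semiclassical scattering theory [14].

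Let $P=\zeta^\dagger\mathbf A\zeta$. In a sufficiently small $\delta$-neighborhood of $\Sigma$, Eq. (4.6) gives $\mathbf X\cdot\nabla P\ge c|\zeta|^2$. In the same neighborhood, $|\nabla P|\le C|\zeta|$ and $|\nabla^2P|\le C$. For fixed $R\ge1$, put

$$\Psi=\mathrm{arsinh}\frac{P}{Rg^2},\qquad\omega=\sqrt{P^2+R^2g^4}.$$

The chain rule gives

$$\mathcal G\Psi\ge\frac{c|\zeta|^2-Cg^2}{\omega}-\frac{Cg^2|\zeta|^2}{\omega^2}.$$

We have $Rg^2\le\omega\le C|\zeta|^2+Rg^2$. Hence, for all large $R$ and with constants independent of $R$,

$$\mathcal G\Psi\ge\frac{c|\zeta|^2}{|\zeta|^2+Rg^2}-\frac CR.\tag{4.7}$$

Let $0\le h\le1$ be a smooth cutoff supported in this neighborhood and equal to one near $\Sigma$. We take $\delta$ small enough that the neighborhood stays away from the other component.

Apply (4.3) to $h\Psi$, whose supremum is $O(\ln(1/g))$. The terms containing derivatives of $h$ are also $O(\ln(1/g))$. By (4.5), they are supported on a set of measure $O(g^{1/40})$.

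Write $\nu_g$ for the distribution of $\xi=\zeta/g$ under $h\,d\mu$. Equation (4.7) now yields

$$\limsup_{g\to0}\int\frac{|\xi|^2}{|\xi|^2+R}\,d\nu_g\le\frac CR .$$

The measures $\nu_g$ are therefore tight. A subsequence converges weakly to a measure $\nu$ of total mass $|\nu|>0$. Multiplying the bound by $R$ and letting $R\to\infty$ shows that $\int|\xi|^2d\nu<\infty$.

### C. Vacuum fluctuations

Apply (4.3) to $hF(\zeta/g)$, with $F$ smooth and compactly supported. Derivatives of $h$ contribute $o(1)$ by (4.5), and derivatives of $\varphi$ in the diffusion term contribute $O(g^2)$. Using (4.5) and (4.6), we obtain

$$\int\mathcal G_0F\,d\nu=0.\tag{4.8}$$

Here $\mathcal G_0$ has drift $\mathbf A\xi$ and constant diffusion. On functions of the unstable pair $(\xi_1,\xi_2)$, its diffusion part is

$$2\gamma_j\partial_{\xi_1}\partial_{\xi_1}^*+2\gamma_k\partial_{\xi_2}\partial_{\xi_2}^*-G\big(\partial_{\xi_1}\partial_{\xi_2}^*+\mathrm{c.c.}\big).$$

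Since $\nu$ has a finite second moment, dominated convergence extends (4.8) to quadratic $F$.

Let $(e_1,e_2)$ be a real unit eigenvector of (3.1) with eigenvalue $\lambda>0$. Define

$$x=\mathrm{Re}(e_1\xi_1+e_2\xi_2),\qquad\bar\gamma=\gamma_je_1^2+\gamma_ke_2^2 .$$

Using $2Ge_1e_2=\lambda+\bar\gamma$, we find

$$\mathcal G_0x^2=2\lambda x^2+\tfrac12(\bar\gamma-\lambda).\tag{4.9}$$

The constant term may be negative, so we also need the minimum width of a Husimi function. Condition on the amplitudes of the three modes outside the unstable pair. This fixes $\varphi$ when $\Sigma=\mathcal C$, and the conditional distribution of the pair is the Husimi function of a two-mode state.

The characteristic function of that distribution is the symmetrically ordered one times the vacuum Gaussian [15]. The conditional mean of $\cos\ell x$ is therefore at most $e^{-\ell^2/8}$, for every real $\ell$.

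The sets $\mathcal O$ and $\mathcal C$ have different values of $\beta_0$. By (4.5), we may thus replace $h$ by the indicator of a small disk in the $\beta_0$ plane, at a cost $o(1)$. This indicator depends only on the conditioning variables, so

$$\int\cos\ell x\,d\nu\le|\nu|\,e^{-\ell^2/8}.$$

Using $1-\cos\ell x\le\ell^2x^2/2$ and letting $\ell\to0$ gives $\int x^2d\nu\ge|\nu|/4$. Equations (4.8) and (4.9) now imply

$$0=\int\mathcal G_0x^2\,d\nu\ge\tfrac12\bar\gamma\,|\nu|>0 .$$

This contradiction proves (4.1).

### D. Other parameter values

Condition (2.5) is used only to prove (4.1). For any positive rates and drive, the following condition can replace it.

Suppose that (2.3) has a compact, asymptotically stable set on which $(\beta_3,\beta_4)\ne0$. It may consist of steady states or of self-pulsing orbits. Start the cavity in a coherent state centered on this set, and take $t_0=0$.

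Such a set has a smooth Lyapunov function on its basin [16]. Truncating it gives a smooth $F$, with $0\le F\le1$ and $\mathbf X\cdot\nabla F\le0$, which vanishes on the set. We can arrange that $F=1$ outside a compact region in which $|\beta_3|^2+|\beta_4|^2\ge c$.

By (2.4), the Husimi average of $F$ is at most $o(1)+Cg^2T=o(1)$ throughout the window. If (4.1) failed, the same would hold for $\bar\rho$, contradicting (4.4). The conclusions of the theorem therefore hold in this case too.

## V. PHOTON-NUMBER CORRELATIONS

### A. The output charge

The Hamiltonian conserves $\sum_{j=1}^4q_jn_j$, with

$$(q_1,q_2,q_3,q_4)=(2,-2,-1,-1).$$

Let $J_j$ be the Hamiltonian contribution to $\dot n_j$, so that $\sum_jq_jJ_j=0$.

We work in the Heisenberg picture, with a vector $\psi$ that purifies the initial cavity state and includes the vacuum inputs. Let $\Lambda_j$ be the output counting process, and put $d\mathcal M_j=\sqrt{2\gamma_j}\,a_j\,dB_j^\dagger\psi$. The input annihilation and counting increments annihilate $\psi$, so the quantum Itô rules [12] give

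$$
\begin{aligned}
d\Lambda_j\,\psi&=2\gamma_jn_j\psi\,dt+d\mathcal M_j,\\
d(n_j\psi)&=(J_j-2\gamma_jn_j)\psi\,dt-d\mathcal M_j,\\
d(a_j\psi)&=\hat X_j\psi\,dt .
\end{aligned}\tag{5.1}
$$

Here $\hat X_j$ is the Langevin drift of $a_j$. Equation (2.2) and the Itô isometry give

$$\|n_j\psi\|+\|J_j\psi\|\le Cg^{-2},\qquad\|\hat X_j\psi\|\le Cg^{-1},\qquad\Big\|\int\phi\,d\mathcal M_j\Big\|\le Cg^{-1}\|\phi\|_2 .$$

By a *profile* we mean $f(t)=f_0((t-t_0)/T)$, where $f_0\ge0$ is a fixed, nonzero, smooth function with compact support in $(0,1)$. Put $f_j=f-\dot f/(2\gamma_j)$.

The first two lines of (5.1) show that $\sum_jq_j(d\Lambda_j+dn_j)\psi=0$. Multiply by $f$, integrate by parts, and use the first line to eliminate $n_j\psi\,dt$. This gives the exact relation

$$\sum_jq_j\int f_j\,d\Lambda_j\,\psi=-\sum_j\frac{q_j}{2\gamma_j}\int\dot f\,d\mathcal M_j.\tag{5.2}$$

Its norm is at most $Cg^{-1}T^{-1/2}=O(g^{-3/4})$.

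### B. Reduction to the observed modes

Let $\bar f_j$ be the function obtained by averaging $f_j$ over each bin. The difference $f_j-\bar f_j$ is $O(g/T)$ and has zero mean on each bin. By (5.1), $n_j\psi$ varies by only $O(g^{-1})$ in norm within a bin. Consequently,

$$\Big\|\int(f_j-\bar f_j)\,d\Lambda_j\,\psi\Big\|\le CT\,\frac gT\,g^{-1}+Cg^{-1}\frac gT\,T^{1/2}=O(1).\tag{5.3}$$

Before collection losses, the total count in a bin is $n_{jm}+n_{jm}^\perp$. The operator $n_{jm}^\perp\ge0$ counts photons in the temporal modes orthogonal to $b_{jm}$. All these number operators commute, so they have a joint probability distribution.

Let $\overline{a_j\psi}$ be the bin average of $a_j(t)\psi$. The last line of (5.1) gives

$$\langle n_{jm}^\perp\rangle=2\gamma_j\int_{\text{bin }m}\big\|a_j(t)\psi-\overline{a_j\psi}\big\|^2dt\le Cg .$$

Summing over the window, we find

$$\sum_{jm}\langle n_{jm}^\perp\rangle\le Cg^{-1/2}.\tag{5.4}$$

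Define the weight $w_{jm}[f]$ to be $q_j$ times the value of $\bar f_j$ in bin $m$. Let $f_m$ be the value of $f$ at the center of that bin. Set $v_{jm}=f_m^3$ for $j=3,4$, and $v_{jm}=0$ for $j=1,2$. The three variables we need are

$$N=\sum_{jm}n_{jm},\qquad Z[f]=\sum_{jm}w_{jm}[f]\,n_{jm},\qquad Y=\sum_{jm}v_{jm}n_{jm}.$$

In the state $\rho_{\rm out}$ they satisfy

$$\langle N\rangle\le Cg^{-5/2},\qquad\langle|Z[f]|\rangle\le Cg^{-3/4},\qquad\langle e^{-sY}\rangle\to0.\tag{5.5}$$

For $\eta=1$, the first bound follows from (2.2) and the second from (5.2)–(5.4). For the third, choose a union of consecutive bins $I$, with $|I|\ge cT$, on which $f\ge c$. Then $Y\ge c^3(\Lambda-\sum n_{jm}^\perp)$. By (4.1) and (5.4), $sY\to\infty$ in probability.

For $\eta\ge1-g$, loss thins each $n_{jm}$ binomially. This replaces $Z$ by $\eta Z$ plus a centered noise of variance at most $Cg\langle N\rangle=O(g^{-3/2})$. It lowers $Y$ by a non-negative amount of mean $O(g^{-3/2})$, which is $o(1/s)$. All three statements in (5.5) are preserved.

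### C. The cubic moment

The charges obey

$$q_j^3=4q_j+3(\delta_{j3}+\delta_{j4}).\tag{5.6}$$

The last term is special to the cascade, since the twin-beam charges $\pm1$ satisfy $q_j^3=q_j$.

We have $w_{jm}[f]=q_jf_m+O(1/T)$, and $f^3$ is also a profile. Writing $w=w[f]$, Eq. (5.6) gives

$$\sum_{jm}\Big(v_{jm}-\tfrac13w_{jm}^3\Big)n_{jm}=-\tfrac43Z[f^3]+O(N/T).\tag{5.7}$$

By (5.5), the mean absolute value of this expression is $O(g^{-2})$.

## VI. WIGNER NEGATIVITY

We now construct a phase-space function that is uniformly small, although its Wigner average in $\rho_{\rm out}$ is close to one. If $\int|W|=\infty$, statement (i) is immediate. The bounds on photon-number functions below, and hence the proof of (ii), do not require $W$ to be integrable.

### A. A small function on phase space

Let $z_{jm}$ be the phase-space amplitudes of the observed modes. Define

$$u=\sum_{jm}w_{jm}\big(|z_{jm}|^2-\tfrac12\big),\qquad y=\sum_{jm}v_{jm}|z_{jm}|^2\ge0 .$$

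With $\theta_0=g^{4/5}$, put

$$F(z)=\big(1-e^{-2sy}\big)\,\frac1{\theta_0}\int_{\theta_0}^{2\theta_0}e^{2i(\theta u+\theta^3y)}\,d\theta.\tag{6.1}$$

Van der Corput's lemma [17] states that $|\int e^{i\phi(\theta)}d\theta|\le8\Gamma^{-1/2}$ on any interval where a smooth real phase satisfies $\phi''\ge\Gamma>0$. Here we may take $\Gamma=12\theta_0y$. Also, $1-e^{-2sy}\le\sqrt{2sy}$. Therefore, at every point of phase space,

$$|F(z)|\le4\sqrt{s/\theta_0^3}=4g^{1/40}.\tag{6.2}$$

### B. Its quantum expectation

For any state with an integrable Wigner function $W_\sigma$, and for $\mathrm{Im}\,r_{jm}\ge0$,

$$\int W_\sigma\exp\Big(2i\sum r_{jm}|z_{jm}|^2\Big)=\Big\langle\prod_{jm}\frac{(1+ir_{jm})^{n_{jm}}}{(1-ir_{jm})^{n_{jm}+1}}\Big\rangle_\sigma.\tag{6.3}$$

For $\mathrm{Im}\,r_{jm}>0$ this is the standard Weyl correspondence for Gaussian operators [15]. The boundary values follow by dominated convergence.

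We use (6.3) with $r_{jm}=\theta w_{jm}+(\theta^3+i\varsigma)v_{jm}$, where $\varsigma=0$ or $s$. It gives $\int W_\sigma F=\langle\hat F\rangle_\sigma$, with

$$\hat F=\frac1{\theta_0}\int_{\theta_0}^{2\theta_0}(\hat E_0-\hat E_s)\,d\theta,\qquad
\hat E_\varsigma=\frac{e^{-i\theta\sum w_{jm}}}{\prod(1-ir_{jm})}\prod_{jm}\Big(\frac{1+ir_{jm}}{1-ir_{jm}}\Big)^{n_{jm}}.$$

Thus $\hat F$ is a function of the photon numbers alone.

The terms linear in $\theta$ cancel in the logarithm of the prefactor of $\hat E_\varsigma$. That prefactor is therefore $1+O(M\theta_0^2)=1+O(g^{1/10})$. Every remaining factor has modulus at most one, so $|\hat F|\le3$ for small $g$.

For $\varsigma=s$ and small $g$,

$$\Big|\frac{1+ir_{jm}}{1-ir_{jm}}\Big|^2=1-\frac{4sv_{jm}}{|1-ir_{jm}|^2}\le e^{-2sv_{jm}} .$$

Hence $|\hat E_s|\le2e^{-sY}$, whose mean tends to zero by (5.5).

For $\varsigma=0$, the product over modes is $e^{i\Theta}$, where

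$$
\begin{aligned}
\Theta&=2\sum_{jm}n_{jm}\arctan(\theta w_{jm}+\theta^3v_{jm})\\
&=2\theta Z[f]+2\theta^3\sum_{jm}\Big(v_{jm}-\tfrac13w_{jm}^3\Big)n_{jm}+O(\theta^5N).
\end{aligned}
$$

Equations (5.5) and (5.7) give, uniformly in $\theta\in[\theta_0,2\theta_0]$,

$$\langle|\Theta|\rangle\le C\big(g^{1/20}+g^{2/5}+g^{3/2}\big).$$

We conclude that, in the state $\rho_{\rm out}$,

$$\langle|\hat F-1|\rangle\to0.\tag{6.4}$$

### C. Completion of the proof

Fix an integer $K$ and choose $K$ profiles with disjoint supports. For small $g$, the corresponding functions $F_1,\dots,F_K$ involve disjoint sets of modes. By (6.3), their product corresponds to the operator $\hat F_1\cdots\hat F_K$.

Equation (6.4) and the bounds $|\hat F_k|\le3$ give $\langle\hat F_1\cdots\hat F_K\rangle\to1$. Combining this with (6.2), we obtain

$$\int|W|\ge(1-o(1))\,4^{-K}g^{-K/40}.$$

The state $\rho_{\rm out}$ does not depend on $K$. Taking $K>40p$ proves (i).

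For (ii), consider the non-negative function of the photon numbers

$$\hat\Phi=\prod_{k=1}^K\frac{3+\mathrm{Re}\,\hat F_k}{4}.$$

By (6.4), the event $\hat\Phi\ge\frac12$ has probability tending to one in $\rho_{\rm out}$.

A non-negative Wigner function is a probability density. For any state $\sigma$ with such a Wigner function, (6.2) and (6.3) therefore give

$$\langle\hat\Phi\rangle_\sigma\le\big(\tfrac34+g^{1/40}\big)^K .$$

By Markov's inequality, the event $\hat\Phi\ge\frac12$ has probability at most twice this value in $\sigma$. Hence

$$\liminf_{g\to0}\ \inf_\sigma\ \tfrac12\|\rho_{\rm out}-\sigma\|_1\ge1-2\big(\tfrac34\big)^K .$$

Since $K$ is arbitrary, this proves (ii). ∎

## VII. CONCLUSION

Under condition (2.5), the resonant cascade emits light that becomes perfectly distinguishable from every Wigner-positive state as the nonlinearity tends to zero. The negative volume of its Wigner function grows faster than any power of the intracavity photon number. Any truncated Wigner treatment assigns a non-negative distribution to the output, so its $L^1$ error in these modes diverges in the classical limit.

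The scales in the proof show why. The window contains nearly $g^{-5/2}$ photon triplets. The cubic moment (5.6) gives the phase-space charge an Airy-type oscillation, on the scale of the cube root of this number, about $g^{-5/6}$. Conservation keeps the charge noise at $O(g^{-3/4})$, which is too small to erase the oscillation.

The result is asymptotic. We have not optimized the exponents or evaluated the constants, so it does not specify a coupling at which the effect becomes measurable. It requires all four down-converted beams to be collected with a common loss of at most $g$. We make no claim below the second threshold. For an unseeded cavity with a weakly damped pump, the remaining task is to prove the flux estimate (4.1), since the other steps hold for all positive rates.
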